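\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vm}{\vspace{0.2cm}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pt}[1]{\par\vm\noindent #1)\ }
\begin{document}

\title{Classification of the nonlinear deformations of Poincar\'e algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}

It has been proposed that $Diff^4$ invariant Poincar\'e transformations form a deformation of Poincar\'e algebra in which only the energy is redefined. In this paper all deformations are determined, with every commutator allowed to depend nonlinearly on every generator. In each dimension $d\ge3$, every formal deformation of the enveloping algebra is an infinitesimal Hecke algebra whose couplings depend on the spin Casimir operators, and all such couplings occur. For Poisson brackets in even dimension $d\ge4$ a complete classification up to isomorphism is obtained, both formal and analytic. For $d=4$ the complete invariant is one function of three variables, taken up to an explicit equivalence.

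\section{Classification of the nonlinear deformations of Poincar\'e algebra}

The problem comes from a proposal of Pitk\"anen \cite{P} in Topological Geometrodynamics (TGD), which has three parts.

\pt{a} A variational principle assigns a history to each 3-surface over the future light cone. Lorentz transformations respect this assignment and translations do not.

\pt{b} A modified translation is defined by translating the section of the history at light cone proper time $a$ and solving the variational problem again.

\pt{c} The resulting algebra is tentatively identified with that of Kehagias, Meessen and Zoupanos \cite{KMZ}. There the translations commute, $[K_i,P_0]=i\alpha(P_0)P_i$ and $[K_i,P_j]=i\beta(P_0)\delta_{ij}$, with $\alpha\beta'=1$.

\vm

This leaves a basic question open. Nothing in b) forces the translations to commute. If the commutators close, what can they be?

Partial answers are known. The only deformations as a Lie algebra are the two de Sitter algebras \cite{LN}. The algebra in c) becomes undeformed when $\beta(P_0)$ is used as a generator, as its authors point out \cite{KMZ}. The closest result is due to Tsymbaliuk \cite{T}, who works with the infinitesimal Hecke algebras of Etingof, Gan and Ginzburg \cite{EGG}. He classifies the algebras in which $[P,P]$ depends on the Lorentz generators alone, and he finds the Casimirs of their Poisson versions. For general Poisson brackets, Wade \cite{W} and Zung \cite{Z} show that all brackets except $\{P,P\}$ can be made linear. Dufour and Zung \cite{DZ} give a nonlinearizable example for the Euclidean algebra in three dimensions. The relation between deformations of enveloping algebras and Poisson linearization is studied in \cite{BMP}.

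The results below remove the restriction on $[P,P]$ and, in the Poisson case, also solve the isomorphism problem. I know of no earlier classification in this generality.

\vm

\noindent{\bf The commutation relations.} Let $V$ be Minkowski space of dimension $d\ge3$ and signature $(-,+,\dots,+)$. Put $\h=so(V)$, $\g=\h\ltimes V$ and $(v\wedge w)u=(w,u)v-(v,u)w$. Collect the generators into a vector $P$ and a skew operator $M$, with components $P_v=(v,P)$ and $M_{vw}=(v,Mw)$. Factors of $i$ are absorbed in the generators. The relations
\begin{equation}\label{lor}
[M_{vw},P_u]=P_{(v\wedge w)u},\qquad
[M_{vw},M_{uz}]=M_{(v\wedge w)u,z}+M_{u,(v\wedge w)z}
\end{equation}
express exact Lorentz symmetry. The remaining bracket of $P_v$ and $P_w$ is written $\Omega(v,w)=(\Omega v,w)$, and it vanishes in $\g$.

Let $r=\lceil d/2\rceil$. Define polynomials $q_0,\dots,q_{r-1}$ and matrices $\Gamma_j$ by
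\begin{align}
\det(z-M)\,(P,(z-M)^{-1}P)&=\sum_k q_kz^{d-1-2k},\label{q}\\
M(1-\tau M^2)^{-1}\det(1-\tau M^2)^{-1/2}&=\sum_{j\ge0}\Gamma_j\tau^j .
\end{align}
The left side of (\ref{q}) is, up to sign, the determinant of $z-M$ bordered by $P$. It is unchanged by $M\to M+u\wedge P$, so the $q_k$ are Casimirs of $\g$. For odd $d$ the last coefficient is, up to sign, the square of the Pfaffian of $M$ bordered by $P$, and $q_{r-1}$ will denote this Pfaffian. For $d=4$, $q_0=(P,P)$ and $-q_1$ is the square of the Pauli--Lubanski vector. The first two matrices are $\Gamma_0=M$ and $\Gamma_1=M^3+\frac12(\operatorname{tr}M^2)M$.

Write $\sym$ for the symmetrization of a polynomial in the generators. Tsymbaliuk's theorem \cite[Theorem 1.4]{T} says that a covariant $\Omega$ with values in $U(\h)$ gives an algebra with the Poincar\'e--Birkhoff--Witt (PBW) property exactly when it is a finite sum $\sum z_j\sym\Gamma_j$ with constant $z_j$.

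A {\it deformation} will mean an associative $\R[[\lambda]]$-algebra structure on $U(\g)[[\lambda]]$ which reduces to $U(\g)$ at $\lambda=0$. An {\it equivalence} is an isomorphism which reduces to the identity. Exact Lorentz symmetry is not assumed.

\vm

\noindent{\bf Theorem 1.} {\it Let $d\ge3$. Let $\zeta=(\zeta_j)_{j\ge0}$ be a sequence in $\lambda\R[y_1,\dots,y_{r-1}][[\lambda]]$ which tends to zero $\lambda$-adically.

(i) There is a deformation $A_\zeta$, with central elements $c_k\equiv\sym q_k \pmod\lambda$, whose relations are (\ref{lor}) and
\begin{equation}\label{main}
[P_v,P_w]=\sum_j\zeta_j(c_1,\dots,c_{r-1})\,\sym\Gamma_j(v,w).
\end{equation}

(ii) Every deformation is equivalent to some $A_\zeta$.

(iii) $A_\zeta$ is equivalent to the undeformed algebra only if $\zeta=0$. The coefficient of $\lambda$ in $\zeta$ is an invariant of the equivalence class.}

\vm

For the classical statement let $d=2n\ge4$. Define $\chi$ by $\det(z-M)=\chi(z^2)$, and put
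$$q(t)=\sum_k q_kt^{n-1-k}=\chi(t)\,(P,(t-M^2)^{-1}P).$$
Call a real series in $t$ and $c=(c_0,\dots,c_{n-1})$ {\it admissible} if it has the form
$$Q(t,c)=c_{n-1}+c_{n-2}t+\dots+c_0t^{n-1}+t^n\zeta(t,c),\qquad \zeta(0,0)=0 .$$
Divide $Q$ by $\chi$ and require the remainder to be $q(t)$. By the implicit function theorem this determines $c$ as a function of $M$ and $P$. Let $\pi_Q$ be the bracket given by (\ref{lor}) and
\begin{equation}\label{div}
Q(t,c)=\chi(t)G(t)+q(t),\qquad \Omega=M\,G(M^2).
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $d=2n\ge4$, and let all series be formal, or all convergent near the origin.

(i) $\pi_Q$ is a Poisson structure with linear part $\g$. Its Casimirs are the series in $c$.

(ii) Every Poisson structure which vanishes at the origin and has linear part $\g$ is isomorphic to some $\pi_Q$.

(iii) $\pi_Q$ and $\pi_{Q'}$ are isomorphic if and only if
\begin{equation}\label{eq}
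Q'(t,\varphi(c))=\kappa(t,c)^2\,Q(t,c)
\end{equation}
for some invertible change of variables $\varphi$ fixing the origin and some series $\kappa$ with $\kappa(0,0)\ne0$.}

\vm

\noindent{\bf The infinitesimal deformations.} Both theorems rest on one calculation. Let $C^k$ be the space of alternating $k$-forms on $V$ with values in the polynomials in $M,P$. Let $\delta$ be the Chevalley--Eilenberg differential for the action of translations,
$$X_uM=u\wedge P,\qquad X_uP=0,$$
and let $H^k$ be its cohomology. Symmetrization identifies this complex with the one having values in $U(\g)$. The Jacobi identity in Tsymbaliuk's algebras says that $\delta\Gamma_j=0$.

\vm

\noindent{\bf Proposition.} {\it (i) The classes of $q_1^{\nu_1}\cdots q_{r-1}^{\nu_{r-1}}\Gamma_j$ form a basis of the Lorentz invariant part of $H^2$.

(ii) An $O(V)$ invariant class in $H^1$ has even degree in $M$. A class in $H^1$ which transforms by the determinant occurs only for odd $d$, and its degree in $M$ has the parity of $(d-1)/2$.}

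\vm

The proof has four steps. Complexify, and regard $M$ as an element of $\Lambda^2V$. Then $\delta$ does not involve the metric and commutes with $GL(V)$. Put $E=V^*$, and let $S_\mu$ denote the Schur functor. The standard facts about Schur functors used here are in \cite{Wey}.

\pt{a} {\it An upper bound.} The numbers $\ell=\deg_M+k$ and $p=\deg_P-k$ are preserved by $\delta$. For fixed $\ell,p$ the complex consists of the global sections of
$${\cal C}^k=S^{\ell-k}(\Lambda^2E)\otimes\Lambda^kE\otimes{\cal O}(p+k)$$
on the projective space of lines in $V$. These bundles have cohomology only in degrees $0$ and $d-1$. So $H^0$ and $H^1$ equal the hypercohomology groups $\mathbb H^0$ and $\mathbb H^1$, and $H^2$ embeds in $\mathbb H^2$.

Let $R$ be the bundle of linear forms vanishing on $P$. In a local frame whose first vector is $P$, $\delta$ is the polynomial de Rham differential in the variables $M_{21},\dots,M_{d1}$. The only cohomology sheaves are therefore
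$${\cal H}^0=S^\ell(\Lambda^2R)(p),\qquad{\cal H}^1=S^{\ell-1}(\Lambda^2R)(p+2).$$
The bundle $S^\ell(\Lambda^2R)$ is the sum, without multiplicities, of the $S_\varrho R$ with $\varrho=(l_1,l_1,l_2,l_2,\dots)$ and $\sum l_i=\ell$. Bott's theorem gives the cohomology of $S_\varrho R(p)$ in degrees $0,1,2$ as $S_\mu E$, where $\mu$ is respectively
$$(p,\varrho_1,\varrho_2,\dots),\quad(\varrho_1-1,p+1,\varrho_2,\dots),\quad(\varrho_1-1,\varrho_2-1,p+2,\varrho_3,\dots).$$
The group is zero if the sequence is not weakly decreasing. The middle sequence never is, because $\varrho_1=\varrho_2$. We obtain the exact sequence
\begin{equation}\label{seq}
0\to H^1\to H^0({\cal H}^1)\to H^2({\cal H}^0)\to\mathbb H^2\to0 .
\end{equation}
Three consequences follow.
\begin{itemize}
\item $H^0$ contains once each $\mu$ whose columns all have odd length.
\item A component of $H^1$ has $\mu=(p+2,l_1,l_1,l_2,l_2,\dots)$ and $\deg_M=\sum l_i$.
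\item A component of $H^2$ occurs at most once. It has $\mu=(b+e,b+e,b,l_2,l_2,\dots)$ with $e\ge0$ and $\deg_P=b$.
\end{itemize}

\pt{b} {\it Which components occur in $H^2$.} Fix a basis $f_1,\dots,f_d$ of $V$ with dual basis $\theta_i$. Using exterior powers of $M$, define the components
$$\omega_k=(P\wedge M^k)_{1\dots2k+1},\qquad\eta_k(u)=(u\wedge M^k)_{1\dots2k+1}.$$
The monomials in the $\omega_k$ are the highest weight vectors of $H^0$. Suppose that $\mu$ has $e$ columns of length $2$ and $\nu_k$ columns of length $2k+1$, $k\ge1$. Thus $b=\sum\nu_k$. Put $\omega^\nu=\prod\omega_k^{\nu_k}$.

By Pieri's rule, $\mu$ occurs in the part of $C^1$ with $\deg_P=b-1$ once for each $k$ with $\nu_k>0$. Indeed, the box supplied by $E$ must be a corner in an odd column, and the other $b-1$ odd columns each receive one box from $S^{b-1}E$. A basis of the highest weight vectors is thus
$$M_{12}^e\,\eta_k\,\omega^\nu/\omega_k\qquad(\nu_k>0).$$
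Take a nonzero combination $Y$ of these, and let $k$ be the largest index present. Only that term contributes to $\delta Y(f_{2k},f_{2k+1})$. Since
$$\delta\eta_k(u,v)=-2k\,(u\wedge v\wedge P\wedge M^{k-1})_{1\dots2k+1},$$
the value of $\delta(M_{12}^e\eta_k)$ on this pair is $-2kM_{12}^e\omega_{k-1}$ for $k\ge2$, and $-(e+2)M_{12}^e\omega_0$ for $k=1$. Hence $\delta Y(f_{2k},f_{2k+1})\neq0$.

If $e=0$, this shows that $\mu$ is absent from $H^1$. It occurs once in each of the two middle terms of (\ref{seq}), so it is absent from $H^2$ as well. If $e\ge1$, the cocycle
\begin{equation}\label{hw}
(\theta_1\wedge\theta_2)\,M_{12}^{e-1}\omega^\nu
\end{equation}
is a highest weight vector of weight $\mu$. It vanishes on every pair $(f_{2k},f_{2k+1})$ with $k\ge1$, so it is not exact. Thus $H^2$ consists exactly of the components with $e\ge1$.

\pt{c} {\it Lorentz invariants.} By the Cartan--Helgason theorem \cite{GW}, $S_\mu E$ has an $SO(V)$ invariant exactly when all $d$ parts of $\mu$ have the same parity. The invariant is unique up to scale. Under $O(V)$ it is invariant if the parts are even, and it transforms by the determinant if they are odd. Applied to the list for $H^1$, this proves (ii). In $H^2$ it selects the components with $e=2j+2$ and with $\nu_k$ even whenever $2k+1<d$.

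\pt{d} {\it The basis.} Comparison of the degrees in $M$ and $P$ shows that $q_k$ lies in the component of $H^0$ generated by $\omega_k^2$, or by $\omega_k$ if $2k+1=d$. Likewise $\Gamma_j$, which is not exact because it contains no $P$, lies in the component $(2j+2,2j+2)$ of $H^2$. So the products in (i) correspond one-to-one to the weights $\mu$ selected in c), by adding the weights of the factors.

Multiplication is $GL(V)$ equivariant, and it sends the product of the highest weight vectors to the nonzero class (\ref{hw}). Its $\mu$-component is therefore a nonzero multiple of the Cartan product. A Cartan product of nonzero vectors is nonzero, being a product of sections of line bundles on the flag variety. All other components have lower weight. The products are thus related to a basis by a triangular matrix with nonzero diagonal. This proves the Proposition.

\vm

\noindent{\bf Proof of Theorem 1.}

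\pt{a} {\it Casimirs for constant couplings.} Take $\Omega=\sum z_j\sym\Gamma_j$ with central indeterminates $z_j$. The PBW property holds for all numerical values, hence over $\R[z]$. After completion, symmetrization identifies the algebra with the formal sums $\sum z^Iu_I$, where $u_I\in S(\g)$. The group $O(V)$ acts on it. Since $\Gamma_j$ is odd in $M$, there is also an antiautomorphism $\sigma$ with $\sigma M=-M$ and $\sigma P=P$. On symmetrized polynomials it acts as $(-1)^{\deg_M}$.

We lift $q_k$ to a central element $Z_k$, keeping its character under $O(V)$ and its sign under $\sigma$. Suppose that an approximation $Z$ satisfies
$$[Z,P_v]=\sum_{|I|=N}z^ID_I(v)+\text{higher orders}.$$
The element $Z$ commutes with $M$, and hence with $[P_v,P_w]$. So each $D_I$ is a cocycle. It has the same $O(V)$ character as $q_k$. It has the opposite parity in $M$, because $\sigma$ reverses commutators. By part (ii) of the Proposition, $D_I=\delta F_I$, where $F_I$ can be chosen with the character and parity of $q_k$. Adding $\sum z^IF_I$ to $Z$ removes the error of order $N$. Induction gives $Z_k$.

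\pt{b} {\it Existence.} Substitute $z_j=\zeta_j(y)$ with central indeterminates $y_k$. This gives a deformation of $U(\g)[y]$ with central elements $y_k-Z_k$, $1\le k\le r-1$. At $\lambda=0$ they form a regular sequence with quotient $U(\g)$. Dividing by a central element which is not a zero divisor modulo $\lambda$ preserves $\lambda$-adic completeness and the absence of $\lambda$-torsion. The quotient by all of them is therefore a deformation $A_\zeta$. It satisfies (\ref{main}), with $c_k$ the image of $Z_k$.

\pt{c} {\it Completeness.} Let $A$ be any deformation. The $\h$-module $U(\g)$ is a sum of finite dimensional modules. Whitehead's lemmas therefore allow us to lift $M$, and then $P$, order by order so that (\ref{lor}) holds exactly. Symmetrization identifies $A$ with $S(\g)[[\lambda]]$. The product modulo $\lambda^N$ is then determined by the invariant cochain $\Omega=O(\lambda)$ modulo $\lambda^N$.

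Suppose that $\Omega-\Omega_\zeta=\lambda^N\Delta+O(\lambda^{N+1})$, where $\Omega_\zeta$ belongs to $A_\zeta$. Subtracting the Jacobi identities of the two algebras gives $\delta\Delta=0$. Two changes are available.
\begin{itemize}
\item Replacing $P$ by $P+\lambda^NF$, with $F$ an invariant 1-cochain, adds $\delta F$ to $\Delta$.
\item Replacing $\zeta$ by $\zeta+\lambda^N\xi$ subtracts $\sum\xi_j(\sym q)\sym\Gamma_j$, with products taken in $U(\g)$.
\end{itemize}
For monomial $\xi$ the last cocycles have the basis of the Proposition as their terms of top degree. Since $\delta$ preserves total degree, their classes also form a basis. So $\Delta$ can be removed, with only finitely many $\xi_j\ne0$. The changes converge $\lambda$-adically, which proves (ii).

\pt{d} {\it Nontriviality.} An equivalence changes the first order term of $\Omega$ by a coboundary, so the first order term of $\zeta$ is invariant. Now let $\zeta=\lambda^N\xi+\cdots$ with $\xi\neq0$, and suppose that $A_\zeta$ is trivial. Modulo $\lambda^N$ the trivialization is an automorphism of the undeformed algebra. Its logarithm is $\sum_{0<i<N}\lambda^iD_i$, with $D_i$ derivations of $U(\g)$, so it extends to an automorphism of $U(\g)[[\lambda]]$. We may therefore assume that the trivialization is the identity modulo $\lambda^N$. Then $\sum\xi_j(\sym q)\sym\Gamma_j$ is a coboundary, contrary to c). This proves Theorem 1.

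\vm

\noindent{\bf Proof of Theorem 2.} The method is to restrict to diagonal $M$, where the variables separate as in the Gelfand--Tsetlin construction. Call a bracket {\it covariant} if it satisfies (\ref{lor}). By the Levi decomposition theorem, formal \cite{W} or analytic \cite[Theorem 1.1]{Z}, every structure in (ii) is covariant in suitable coordinates.

Choose a basis $e_\alpha$, $\alpha=\pm1,\dots,\pm n$, of $V\otimes\C$ which is permuted by complex conjugation and has $(e_\alpha,e_{\alpha'})=\delta_{\alpha,-\alpha'}$. Let $S$ be the subspace on which $Me_\alpha=m_\alpha e_\alpha$, with $m_{-\alpha}=-m_\alpha$. Put $x_\alpha=(e_\alpha,P)$ and $t_i=m_i^2$. On $S$,
\begin{equation}\label{sep}
\chi(t)=\prod_i(t-t_i),\qquad q(t_i)=2\chi'(t_i)\,x_ix_{-i}.
\end{equation}
A covariant series is determined by its restriction to $S$, since the conjugates of $S$ are dense.

\pt{a} {\it Invariants and covariant vectors.} Let $s=(s_1,\dots,s_n)$ be the basic invariants of $M$, the last one being $\Pf M$. The $SO(d)$ invariants on $so(d+1)$ are freely generated by the basic invariants of the two algebras \cite{K}. Applied to $M$ bordered by $P$, this says that $s$ and $q$ freely generate the invariants of $(M,P)$.

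We claim that covariant vectors $F$ correspond exactly to families of {\it multipliers} $\gamma_\alpha\in\C[[m,q]]$ which are equivariant under the Weyl group, through
$$(e_\alpha,F)|_S=\gamma_\alpha x_\alpha .$$
It suffices to treat polynomials. Torus weights show that $\gamma_\alpha$ is a polynomial in $m$ and the $x_ix_{-i}$. By (\ref{sep}) it is then rational in $(m,q)$, with a denominator depending on $m$ alone. On the other hand, the vectors
\begin{equation}\label{basis}
P,\ MP,\ \dots,\ M^{2n-2}P,\ (\Pf M)M^{-1}P
\end{equation}
have determinant ${\rm const}\cdot\prod q(t_i)$, by Vandermonde's formula. Expanding $F$ in them by Cramer's rule shows that the denominator divides $\prod q(t_i)$. This product has no factor depending on $m$ alone, so $\gamma_\alpha$ is a polynomial.

Conversely, $\gamma_1$ is invariant under the stabilizer of the index $1$. It is therefore a combination of $1,m_1,\dots,m_1^{2n-2},m_2\cdots m_n$ with coefficients in $\C[s,q]$. Up to constants these are the multipliers of (\ref{basis}), and the claim follows.

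We also need a convergence principle. A formal series which is a quotient of convergent ones converges. Moreover, $f$ converges if $f\circ\Phi$ does, provided the generic rank of the analytic map $\Phi$ equals the dimension of its target \cite{EH}. Hence a formal series in $(m,q)$ or $(s,q)$ converges whenever its restriction to $S$ is a quotient of convergent series. By Cramer's rule, convergent multipliers then give a convergent vector.

\pt{b} {\it The Jacobi identity.} First treat $c$ as independent central variables, and let $G$ be the quotient of $Q$ by $\chi$. The quotient of $t^{n+j}$ is $\sum_ih_{j-i}t^i$, where $h_i$ is the complete symmetric polynomial in $t_1,\dots,t_n$. So $\Omega=\sum\zeta_j(c)\Gamma_j$, where $\zeta=\sum\zeta_jt^j$. This is a cocycle independent of $P$, and hence the Jacobi identity holds.

Put $X=\{P_u,\cdot\}$, so that $XM=u\wedge P$ and $XP=\Omega u$. For generic $M$ let $\Pi_i$ project onto the eigenspace $M^2=t_i$. Then $Xt_i=2(P,M\Pi_iu)$. Since $q(t)$ is a Casimir of the linear bracket,
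$$(X\chi)(t_i)=-2\chi'(t_i)(P,M\Pi_iu),\qquad(Xq)(t_i)=2\chi'(t_i)G(t_i)(P,M\Pi_iu).$$
Thus $X(Q-\chi G-q)$, a polynomial in $t$ of degree less than $n$, vanishes at $t_1,\dots,t_n$. The coefficients of $Q-\chi G-q$ are therefore Casimirs. Setting them to zero gives the Poisson structure $\pi_Q$, with Casimirs $c$. Since $\zeta(0,0)=0$, we have $c_k=q_k+$ terms of higher degree, and the linear part is $\g$.

\pt{c} {\it Separated form.} A covariant bracket induces a Dirac bracket on $S$. With $M_{\alpha\alpha'}=(e_\alpha,Me_{\alpha'})$ it is
$$\{f,g\}_S=\{f,g\}+\sum\frac{\{f,M_{\alpha\alpha'}\}\{M_{-\alpha,-\alpha'},g\}}{m_\alpha+m_{\alpha'}},$$
summed over unordered pairs with $\alpha'\ne\pm\alpha$. It is unaffected by a covariant change of $P$. The correction to $\{x_\alpha,x_{\alpha'}\}$ does not involve $\Omega$, so the Dirac bracket determines $\Omega$. For positive $i,j$, (\ref{lor}) gives $\{m_i,m_j\}_S=0$, $\{x_i,m_j\}_S=\delta_{ij}x_i$ and
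$$\{x_i,x_j\}_S=\Omega(e_i,e_j)+\frac{x_ix_j}{m_j-m_i}\qquad(i\ne j).$$
In $\pi_Q$ the matrix $\Omega$ is diagonal on $S$, so
\begin{equation}\label{AB}
2\chi'(t_i)\,x_ix_{-i}=Q(t_i,c),\qquad\{x_i,x_j\}_S=\frac{x_ix_j}{m_j-m_i}.
\end{equation}

Conversely, {\it a covariant bracket which has Casimirs $c$, vanishing at the origin and satisfying (\ref{AB}), equals $\pi_Q$.} The first equation says that $q$ is the remainder of $Q$, so it fixes $c$. It also expresses $x_{-i}$ through $m$, $c$ and $x_i$, whose Dirac brackets are all prescribed.

Let $\partial_i=\partial/\partial m_i$ at fixed $c$. Then $\{x_i,f\}_S=x_i\partial_if$ for $f\in\C[[m,c]]$. A Casimir is a series in $(s,c)$, so this shows that it depends on $c$ alone and completes (i). It also shows that a change $P\to P'$ with invertible multipliers acts by
\begin{equation}\label{tr}
\begin{split}
x'_ix'_{-i}&=\gamma_i\gamma_{-i}\,x_ix_{-i},\\
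\frac{\{x'_i,x'_j\}_S}{x'_ix'_j}&=\frac{\{x_i,x_j\}_S}{x_ix_j}+\partial_i\log\gamma_j-\partial_j\log\gamma_i .
\end{split}
\end{equation}

\pt{d} {\it Proof of (iii).} Given (\ref{eq}), put $P'=\kappa(M^2,c)P$. Its multipliers are $\gamma_{\pm i}=\kappa(t_i,c)$. By (\ref{tr}), the equations (\ref{AB}) hold for $P'$ with $Q'$ and $\varphi(c)$. So the bracket is $\pi_{Q'}$ in the coordinates $(M,P')$.

Conversely, suppose that $\pi_Q$ takes the form $\pi_{Q'}$ in coordinates $(M',P')$. Its two systems of Casimirs are related by an invertible change $c'=\varphi(c)$. The linear part of the coordinate change is an automorphism of $\g$. By Malcev's conjugacy theorem and the Lorentzian signature, it is a product of a translation, an element of $O(V)$ and a scaling $P\to\gamma P$. The first two lift to automorphisms of $\pi_Q$ fixing $c$, the translation by a Hamiltonian flow. So we may assume that $M'-M$ has order $N\ge2$.

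The lowest term of $M'-M$ is a 1-cocycle of $\h$ with values in $S^N(\g)$. By Whitehead's lemma it is removed by the Hamiltonian flow of a polynomial of degree $N$, which again fixes $c$. Repeating this gives $M'=M$ formally. Then $P'$ is a covariant vector, and (\ref{AB}) and (\ref{tr}) give
$$Q'(t_1,\varphi(c))=\gamma_1\gamma_{-1}\,Q(t_1,c)\qquad\text{in }\C[[m,c]].$$
Set $m_2=\dots=m_n=0$. The factor $\gamma_1\gamma_{-1}$ becomes a quotient of real series in $(t_1,c)$, and is therefore itself such a series. Its constant term is $\gamma^2>0$, so it is a square. This is (\ref{eq}). If the original isomorphism converges, then so does $c'$, and the convergence principle applies to $\varphi$ and then to $\kappa^2$.

\pt{e} {\it Proof of (ii), formal case.} Suppose that a covariant $\Omega$ first differs from that of $\pi_Q$ in degree $N\ge2$. By the Jacobi identity the difference in this degree is an invariant cocycle. The Proposition writes it as $\delta F+\sum\xi_j(q)\Gamma_j$, with both terms homogeneous of degree $N$. Replace $P$ by $P-F$ and $\zeta$ by $\zeta+\sum\xi_jt^j$. Since $c_k=q_k+$ higher terms, the difference now starts in a higher degree. Starting from $\zeta=0$, induction gives the result, and $M$ is never changed.

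\pt{f} {\it Proof of (ii), convergent case.} Let the bracket be convergent and covariant. By e) there is a formal covariant vector $P'$ in which it equals some formal $\pi_{\hat Q}$, with Casimirs $\hat c$. The pair $(s,\hat c)$ is a formal coordinate system for the invariants. We make the Casimirs, the function $Q$ and the vector $P'$ convergent, in that order.

{\it The Casimirs.} Let $B_{kl}(s,q)=\partial q_k/\partial s_l$ at fixed $\hat c$. Then
$$\{x_i,q_k\}_S=x_i\sum_lB_{kl}\,\partial s_l/\partial m_i .$$
The left side is a quotient of convergent series, and $\det(\partial s/\partial m)\ne0$. So $B$ converges. The system $\partial q/\partial s=B$ satisfies the integrability conditions, because it does so formally. The Frobenius theorem gives convergent first integrals $c$, with $c=q$ at $s=0$. They are related to $\hat c$ by an invertible formal change, so they are Casimirs.

{\it The function $Q$.} Express $q(t_1)$ in the coordinates $(m,c)$ and set $m_2=\dots=m_n=0$. The result is a real convergent series $Q(t_1,c)$. As in d), $\hat Q(t,\hat c)=\kappa^2Q(t,c)$ for a formal unit $\kappa$. Multiplication by a unit acts on the first $n$ Taylor coefficients in $t$ by an invertible triangular matrix. Those coefficients of $Q$ can therefore be taken as the coordinates $c$, and $Q$ becomes admissible. By d) we may change $P'$ formally so that (\ref{AB}) holds for $P'$ with this convergent $Q$ and these convergent $c$.

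{\it The vector $P'$.} Write its multipliers as $\gamma_{\pm i}=\gamma\exp(\rho_i\pm\psi_i)$, where $\gamma$ is a real constant and $\rho_i,\psi_i$ vanish at the origin. The first equations of (\ref{AB}) and (\ref{tr}) give $\gamma_i\gamma_{-i}=Q(t_i,c)/q(t_i)$, so $\rho_i$ converges. The second equations then show that $d\psi$ converges, where $\psi=\sum\psi_i\,dm_i$ and $d$ is taken at fixed $c$.

These equations involve $\psi$ only through $d\psi$. We may therefore replace $\psi$ by the convergent primitive of $d\psi$ given by the radial homotopy formula in $m$. (The Poincar\'e lemma is used similarly in \cite{DZ}.) That formula commutes with the Weyl group and with complex conjugation. By a), the new multipliers define a real convergent covariant vector. It has linear part $\gamma P$ and satisfies (\ref{AB}). By c), the bracket is $\pi_Q$ in these convergent coordinates. This proves Theorem 2.

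\vm

\noindent{\bf Consequences in four dimensions.}

\pt{a} Suppose that $Q(t,0)$ vanishes to finite order $k$, necessarily $k\ge3$. Existence and uniqueness in the Weierstrass preparation theorem show that the class (\ref{eq}) contains exactly one polynomial
$$Q=c_1+c_0t+z_2(c)t^2+\dots+z_{k-1}(c)t^{k-1}\pm t^k,\qquad z_j(0)=0 .$$
Thus a sign and $k-2$ arbitrary functions of the deformed mass and spin Casimirs form a complete set of invariants.

\pt{b} The list is strictly larger than the one in \cite{T}. For quantum algebras, $[P_v,P_w]=\lambda c_1(Mv,w)$ is an example, by Theorem 1(iii). For Poisson brackets, $\zeta=c_0$ in (\ref{div}) gives
$$\{P_v,P_w\}=\frac{(P,P)}{1+\frac12\operatorname{tr}M^2}\,(Mv,w),\qquad Q=c_1+c_0(t+t^2).$$
Here $Q(t,0)=0$, which excludes all nonzero couplings independent of $c$. Equivalence with the undeformed bracket is also excluded. The part of (\ref{eq}) linear in $c$ would make $t+t^2$ a fractional linear function of $t$.

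\vm

\noindent{\bf Consequences for $Diff^4$ invariant transformations.}

\pt{a} If these transformations close into a deformation in the above sense, then after a change of generators their algebra is (\ref{lor}) and (\ref{main}). For $\beta=P_0+O(\lambda)$, the algebras proposed in \cite{P} all lie in the class $\zeta=0$. The proposed identification therefore requires all the couplings $\zeta_j$ to vanish.

\pt{b} The prescription of \cite{P} does not by itself ensure this. As a model, let the histories be rays from the tip of the cone, labelled by their points $y$ on the hyperboloid $(y,y)=-a^2$. Translating $y$ by an infinitesimal $v$ and taking the new ray gives the vector field $T_v=v+a^{-2}(v,y)y$. Differentiation gives
$$[T_v,T_w]=a^{-2}(v\wedge w)y .$$
This is the familiar de Sitter algebra of conformal fields on the hyperboloid. It is nontrivial by Theorem 1(iii), with $\lambda=a^{-2}$.

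\pt{c} Some questions remain. Whether the transformations close for the actual action of TGD is not decided here, and coproducts are not considered. For quantum algebras, Theorem 1 does not list all equivalences between two nonzero $\zeta$. Finally, the equivalences used are perturbative or regular at the origin. They exclude redefinitions singular at zero mass, and they do not detect the global effects of a noninvertible $\beta$ discussed in \cite{KMZ}.

\end{document}
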